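\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sym}{\mathrm{Symp}_c}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rO}{\mathrm{O}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Entropy-minimizing representatives]{Entropy-minimizing representatives of composite symplectic Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

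\begin{abstract}
We prove a symplectic version of Thurston's theorem that a surface mapping class has a representative of least entropy. Every compactly supported symplectic mapping class of the four-dimensional $A_m$ Milnor fibre contains a smooth symplectomorphism whose topological entropy equals the growth rate of Lagrangian Floer cohomology, and no representative has less. The same holds in all higher dimensions for every product of the standard Dehn twists. When the entropy is positive, the Liouville measure of an invariant open set is a measure of maximal entropy. This strengthens the classification theorem of Gong, Wang and Xue. The main tool is a way of cutting off a Hamiltonian diffeomorphism without creating entropy. We also prove their conjecture on positive metric entropy, in its stated form, which leaves the choice of the twists free.
\end{abstract}

\maketitle
{\noindent\textbf{Mathematics Subject Classification:} 53D40; 37B40; 37E30; 37J39.}

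\section{Introduction}

This paper asks how simple the dynamics of a symplectomorphism can be made by a symplectic isotopy.

For surfaces the answer comes from Nielsen--Thurston theory \cite{Th,FLP}. A mapping class splits along a system of curves into periodic and pseudo-Anosov pieces, and the largest stretch factor $\lambda$ of the pieces has two meanings:
\begin{enumerate}
\item[(a)] $\log\lambda$ is the exponential growth rate of geometric intersection numbers;
\item[(b)] $\log\lambda$ is the least topological entropy in the class, and some representative attains it.
\end{enumerate}
On the torus, for instance, a hyperbolic linear map has the least entropy in its class, and area is its measure of maximal entropy.

We prove (b) for the Milnor fibres
$$A^n_m=\Big\{(z,w)\in\C^n\times\C\ \Big|\ z_1^2+\dots+z_n^2=w^{m+1}+\tfrac12\Big\},\qquad m,n\ge2,$$
with the standard symplectic form. This manifold contains a chain of Lagrangian spheres $S_1,\dots,S_m$. The Dehn twists $\tau_i$ along them define a homomorphism
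$$\rho:\Br_{m+1}\longrightarrow\pi_0\sym(A^n_m)$$
on the braid group with $m+1$ strands. Call a Lagrangian sphere \emph{standard} if it is Hamiltonian isotopic to the image of some $S_i$ under a product of the $\tau_j^{\pm1}$. For $n=2$, Evans \cite{Ev} and Wu \cite{Wu} showed that $\rho$ is an isomorphism and that every Lagrangian sphere is standard.

In response to a question of Smith \cite{Sm}, Gong, Wang and Xue \cite[Theorem 1.1]{GWX} gave an analogue of (a). A symplectic mapping class of $A^2_m$ has a power that preserves a sphere or a torus up to Lagrangian isotopy, or has periodic Floer ranks, or has exponentially growing Floer ranks. These three cases overlap, and the statement provides neither the growth rate nor a preferred representative.

Our main result provides both. For a braid $\beta$, let $\lambda(\beta)\ge1$ be its largest stretch factor (see Section~\ref{ss:surf}), and put
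$$\hf_N(\beta)=\sum_{i,j=1}^m\rk\HF(S_i,f^NS_j),\qquad f\in\rho(\beta).$$
Floer cohomology has $\Z/2$ coefficients, and all symplectomorphisms are $C^\infty$.

\begin{thm}\label{thm:main}
Let $m,n\ge2$, $\beta\in\Br_{m+1}$ and $\lambda=\lambda(\beta)$. The class $\rho(\beta)\in\pi_0\sym(A^n_m)$ contains a symplectomorphism $f_\beta$ such that
\begin{equation}\label{e:main}
h_{top}(f_\beta)=\min_{f\in\rho(\beta)}h_{top}(f)=\lim_{N\to\infty}\frac{\log\hf_N(\beta)}N=\log\lambda .
\end{equation}
Moreover, the class is of exactly one of the following types. Here $f$ is any representative and $L,L'$ are any standard spheres.
\begin{itemize}
\item Periodic: $\beta$ is periodic. Then $\rk\HF(L,f^NL')$ is periodic in $N$.
\item Parabolic: $\beta$ is not periodic and $\lambda=1$. Then $\hf_N(\beta)/N$ lies between two positive constants for large $N$.
\item Hyperbolic: $\lambda>1$. Then $\liminf\lambda^{-N}\hf_N(\beta)>0$. If $\beta$ is pseudo-Anosov, then $\lambda^{-N}\rk\HF(L,f^NL')$ has a finite positive limit.
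\end{itemize}
For $n=2$ this applies to every class in $\pi_0\sym(A^2_m)$ and to all Lagrangian spheres.
\end{thm}

For example, if $m=2$ then $\lambda(\beta)$ is the spectral radius of the image of $\beta$ in $\mathrm{SL}_2\Z$. So the least entropy in the class of $\tau_1\tau_2^{-1}$ is $\log\frac{3+\sqrt5}2$ in every dimension. The class of $\tau_1^k\tau_2^\ell$ contains a map of zero entropy exactly when $0\le k\ell\le4$.

The new part of Theorem~\ref{thm:main} is the existence of $f_\beta$. The growth estimates come from the formula of Khovanov and Seidel \cite{KS} and surface theory. That Floer growth bounds entropy from below is due to \c Cineli, Ginzburg and G\"urel \cite{CGG} and to Bae and Lee \cite{BL}. Related computations and lower bounds are in \cite{BK,BCJKL,KK,Lee}. The closest earlier statement is \cite[Theorem C]{GWX2}, which concerns four-dimensional plumbings along trees and, for chains, gives $\inf h_{top}\ge\log\lambda$. Theorem~\ref{thm:main} shows that for chains this is an equality and the infimum is attained. For smooth isotopy classes of four-manifolds, the existence of entropy minimizers is studied in \cite{FL,WW}.

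For $n\ge3$ the map $\rho$ need not be onto; see \cite{DE} and \cite[Section 3]{KSW}. We do not treat the classes outside its image.

\subsection{Minimal topological entropy}
Theorem~\ref{thm:main} determines all the entropies that occur in a class. It also bounds Floer growth for Lagrangians that need not be spheres.

\begin{cor}\label{cor:spec}
We have $\{h_{top}(f)\mid f\in\rho(\beta)\}=[\log\lambda(\beta),\infty)$. For $f\in\rho(\beta)$ and any closed exact Lagrangians $L,L'\subset A^n_m$,
$$\limsup_{N\to\infty}\frac1N\log\rk\HF(L,f^NL')\le\log\lambda(\beta).$$
\end{cor}

The difficulty in constructing $f_\beta$ is compact support. The group $\rO(n)$ acts on $A^n_m$, and an equivariant symplectomorphism induces a one-parameter family of area-preserving maps of the plane. The family starts at a representative of $\beta$ and ends at the identity. Even if the first map has least entropy, the intermediate ones may have more. We therefore keep the symmetry only in an inner region, and outside it we use the following theorem.

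\begin{thm}\label{thm:cut}
Let $Y$ be $\R^2$ or $T^*\bS^k$ with $k\ge1$, and let $Y_0\subset Y$ be compact. Let $g_t$, $0\le t\le1$, be a compactly supported Hamiltonian isotopy of $X=\R^{2d}$ with $g_0=\id$. Then there is a compactly supported Hamiltonian isotopy $F_t$ of $X\times Y$, with $F_0=\id$, such that
$$F_t=g_t\times\id\ \text{ on }X\times Y_0,\qquad h_{top}(F_1)=h_{top}(g_1).$$
\end{thm}

The idea is to regard $g_1\times\id$ as part of the time-one map of a suspension flow, and to slow this flow down to a halt.

\subsection{Stable and unstable Lagrangian foliations}
For certain alternating products of twists, \cite[Theorem 1.4]{GWX} gives stable and unstable Lagrangians, which fill a set of zero volume. See \cite{Lee0} for a different construction of Lagrangian laminations. Our representative has such Lagrangians on an open set, in every hyperbolic class.

\begin{thm}\label{thm:geom}
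The map $f_\beta$ can be chosen with the following properties.
\begin{enumerate}
\item If $\lambda>1$, there is an invariant open set $U$ symplectomorphic to $\Sigma\times V$, with $V$ an open ball in $\R^{2n-2}$, on which $f_\beta=A\times\id$. Here $A:\Sigma\to\Sigma$ is an affine pseudo-Anosov map with stretch factor $\lambda$. The normalized Liouville measure of $U$ is a measure of maximal entropy for $f_\beta$. The set $U$ carries two transverse invariant Lagrangian foliations, whose leafwise volumes are multiplied by $\lambda$ and $\lambda^{-1}$.
\item If $\beta$ is neither periodic nor pseudo-Anosov, then $f_\beta$ permutes disjoint closed Lagrangians $L_c$, where $c$ runs over a reducing system of curves for $\beta$.
\end{enumerate}
\end{thm}

\subsection{Positive metric entropy}
By Theorem~\ref{thm:geom}, every hyperbolic class contains a map whose entropy $h_{vol}$ with respect to Liouville measure is positive. Conjecture 1.7 of \cite{GWX} asks for such a map that is literally a product of powers of two twists.

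\begin{thm}\label{thm:conj}
Let $S_1,S_2$ be Lagrangian spheres in a symplectic manifold of dimension $2n\ge4$, meeting transversely in one point. There are Dehn twists $\tau_1,\tau_2$ along them such that $h_{vol}(\tau_1^k\tau_2^\ell)>0$ for all integers with $k\ell<0$.
\end{thm}

This is the conjecture as stated. Our proof relies on the freedom to choose the tubular neighbourhoods and the profiles of the twists. It does not decide the question for the twists of a fixed standard plumbing, which is the case compared with the standard map in \cite{GWX}.

\subsection{Organization of the paper}
Section~\ref{s:pre} collects known results on Dehn twists and surfaces. Section~\ref{s:red} describes the reduction by $\rO(n)$. In Section~\ref{s:top} we construct $f_\beta$ and prove Theorem~\ref{thm:geom}, assuming a statement about surfaces and Theorem~\ref{thm:cut}. These two are proved in Sections~\ref{s:surf} and~\ref{s:cut}. Section~\ref{s:floer} completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:spec}, and Section~\ref{s:me} proves Theorem~\ref{thm:conj}. The facts (E1)--(E5) about entropy are listed in Appendix~\ref{app}.

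\section{Preliminaries}\label{s:pre}

On $\C$ with coordinate $x+iy$ we use $\{x,y\}=1$, and the flow $\phi^t_H$ is given by $\dot x=\partial_yH$, $\dot y=-\partial_xH$. Write
$$M=A^n_m,\qquad q(z)=\sum z_j^2,\qquad p(w)=w^{m+1}+\tfrac12,\qquad\Delta=p^{-1}(0).$$

\subsection{Symplectic Dehn twists and the braid group}
Let
$$T^*\bS^k=\{(e,\xi)\in\R^{k+1}\times\R^{k+1}\mid |e|=1,\ \langle e,\xi\rangle=0\},\qquad r=|\xi|.$$
The flow of $r$ is a free action of $\R/2\pi\Z$ on $\{r>0\}$. We use the same definition of a twist as \cite{GWX}.

\begin{defi}\label{def:twist}
A \emph{profile} is a smooth function $\alpha$ on $[0,\infty)$ with $\alpha(0)=\pi$, with all derivatives zero at $0$, with $\alpha'<0$ on $(0,\epsilon)$ and with $\alpha=0$ on $[\epsilon,\infty)$. The model twist of $T^*\bS^n$ is $\phi_r^{\alpha(r)}$ off the zero section and the antipodal map on it. A \emph{Dehn twist} along a Lagrangian sphere is the image of a model twist under a symplectic embedding of a neighbourhood of $\{r\le\epsilon\}$ which takes the zero section to the sphere.
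\end{defi}

By an \emph{arc} we mean an embedded path in $\C$ that meets $\Delta$ exactly in its two endpoints. If $c$ is an arc, or a simple closed curve in $\C\setminus\Delta$, then
$$L_c=\{(z,w)\mid w\in c,\ z\in\sqrt{p(w)}\,\bS^{n-1}\}$$
is a closed Lagrangian submanifold \cite[Section 6c]{KS}. For an arc it is a sphere, which we identify $\rO(n)$-equivariantly with $\bS^n\subset\R\times\R^n$. Fix a chain of arcs $b_1,\dots,b_m$ through $\Delta$ and put $S_i=L_{b_i}$. The homomorphism $\rho$ sends the half twist along $b_i$ to $[\tau_i]$.

For arcs $b,b'$, let $I(b,b')$ be the least number of intersection points of arcs isotopic to them, where a common endpoint counts $1/2$.

\begin{thm}[{Khovanov and Seidel \cite[Theorem 1.3]{KS}}]\label{thm:KS}
For every braid $\beta$ and every $f\in\rho(\beta)$, we have $\rk\HF(S_i,fS_j)=2I(b_i,\beta b_j)$.
\end{thm}

\subsection{Pseudo-Anosov maps on surfaces}\label{ss:surf}
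Take a closed, possibly disconnected, half-translation surface, and delete a finite set containing its cone points. Call the result $\Sigma$. An \emph{affine pseudo-Anosov map} with stretch factor $\lambda>1$ is a diffeomorphism $A$ of $\Sigma$ with derivative $\pm\mathrm{diag}(\lambda,\lambda^{-1})$ in the flat charts. Its extension to the closed surface has topological entropy $\log\lambda$, and normalized area has the same entropy \cite[Expos\'e 10]{FLP}.

A braid defines a mapping class of the punctured sphere $\C\setminus\Delta$. It is called periodic if this class has finite order. By the Nielsen--Thurston theorem, the class preserves a possibly empty reducing system of disjoint essential curves with the following property. On each cycle of complementary components, it is represented by a periodic map or by an affine pseudo-Anosov map. (On a cycle of length $l$, the flat structures are chosen so that each step stretches by the $l$-th root of the stretch factor of the return map.) We let $\lambda(\beta)$ be the largest stretch factor that occurs, or $1$ if there is none.

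Write $i(\cdot,\cdot)$ for the geometric intersection number of essential simple closed curves. We need three standard facts.
\begin{enumerate}
\item[(S1)] If $A$ is pseudo-Anosov on a connected surface, then $\lambda^{-N}i(\gamma,A^N\gamma')$ has a finite positive limit \cite[Expos\'e 12]{FLP}.
\item[(S2)] If $T=\prod T_{c_l}^{n_l}$ is a product of twists along disjoint non-isotopic curves, then $i(\gamma,T^N\gamma')=N\sum_l|n_l|\,i(\gamma,c_l)\,i(c_l,\gamma')+O(1)$ \cite[Lemma 4.2]{Iv}.
\item[(S3)] If $\gamma_1,\dots,\gamma_m$ fill the surface, then for each $\gamma$ there is $C$ with $i(\gamma,\cdot)\le C\sum_ji(\gamma_j,\cdot)$. This follows from the continuity of $i$ and the compactness of the space of projective measured foliations.
\end{enumerate}

\section{Rotation symmetry and reduction}\label{s:red}

The rotation symmetry is used in \cite{GWX} on the zero level of its moment map. We need it on all levels.

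\subsection{Reduction of the Milnor fibre}
Write $z=x+iy$ and $w=u+iv$. The group $\rO(n)$ acts on $z$, with moment map $x\wedge y$. Put
$$\sigma=|x\wedge y|^2=|x|^2|y|^2-\langle x,y\rangle^2,\qquad s=\sqrt\sigma .$$
Then $|z|^4=|q(z)|^2+4\sigma$. So on $M$ the pair $(w,\sigma)$ determines the Gram matrix of $x,y$, and the proper map
$$(w,\sigma):M\to\C\times[0,\infty)$$
has the orbits as its fibres. The fixed points of $\rO(n)$ lie over $\Delta\times\{0\}$. Away from that set the Gram matrix depends smoothly on $(w,\sigma)$. By Schwarz's theorem \cite{Sch}, a smooth invariant function is a smooth function of $w$ and the Gram matrix. Hence, away from $\Delta\times\{0\}$, it is a smooth function of $(w,\sigma)$, up to and including $\sigma=0$.

Define area forms on $\C$ for $\sigma>0$, and on $\C\setminus\Delta$ for $\sigma=0$, by
$$\omega_\sigma=\nu_\sigma\,du\wedge dv,\qquad \nu_\sigma(w)=1+\frac{|p'(w)|^2}{4\sqrt{|p(w)|^2+4\sigma}}.$$

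\begin{lem}\label{lem:red}
The flow of a Hamiltonian $H_t(w,\sigma)$ on $M$ preserves $\sigma$. On each level it induces the flow of $H_t(\cdot,\sigma)$ with respect to $\omega_\sigma$. Every equivariant $f\in\sym(M)$ preserves $\sigma$ and induces homeomorphisms $\bar f_\sigma$ of $\C$, with $\bar f_0(\Delta)=\Delta$. Away from $\Delta\times\{0\}$ these are smooth in $(w,\sigma)$ and preserve $\omega_\sigma$.
\end{lem}

\begin{proof}
Being a function of the moment map, $\sigma$ Poisson commutes with every invariant function. Since $w$ is holomorphic, $\{u,v\}$ is the squared length of the gradient of $u|_M$. The complex normal line of $M$ is spanned by the conjugate of $(2z,-p'(w))$. Therefore
$$\{u,v\}=1-\frac{|p'|^2}{4|z|^2+|p'|^2}=\frac1{\nu_\sigma},$$
which proves the statement about flows. An equivariant symplectomorphism changes the moment map by a constant, and compact support makes the constant zero. It also preserves smooth invariant functions and their brackets. This gives the rest.
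\end{proof}

\subsection{Splitting off a plane}

\begin{lem}\label{lem:split}
Let $\zeta=(\zeta_1,\zeta_2):W\to\R^2$ be a smooth map on a symplectic manifold. Suppose that $\{\zeta_1,\zeta_2\}=1$ and that both Hamiltonian flows are complete. Then $W$ is symplectomorphic to $\R^2\times\zeta^{-1}(0)$, with $\zeta$ as the first projection.
\end{lem}

\begin{proof}
The two flows commute. They define a symplectic action of $\R^2$ which covers the action by translations, and this gives the product decomposition. The fibres of $\zeta$ are symplectically orthogonal to the orbits, and $\zeta$ is symplectic on each orbit. So the form is the product form.
\end{proof}

On $M_+=\{s>0\}\subset M$ take $\zeta=\big(\int_0^u\nu_\sigma(t+iv)\,dt,\ v\big)$. Then $\{\zeta_1,\zeta_2\}=1$. As $\nu_\sigma\ge1$, the map $(\zeta,s):M_+\to\R^2\times(0,\infty)$ is again a proper orbit map. The two flows preserve $s$ and translate $\zeta$, so they are complete. The set $\zeta^{-1}(0)$ is $\{w=0,\ s>0\}$. The map $x+iy\mapsto(x/|x|,|x|y)$ identifies $\{w=0\}$ symplectically with $T^*\bS^{n-1}$, and takes $s$ to the length of the covector. Thus
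\begin{equation}\label{e:split}
M_+\cong\R^2\times(T^*\bS^{n-1}\setminus\bS^{n-1}),
\end{equation}
where $s$ is the length function of the second factor.

\subsection{Reduction of the cotangent bundle of a sphere}
On $T^*\bS^k$, $k\ge1$, write $e=(e_0,e')$ and $\xi=(\xi_0,\xi')$. Let $\rO(k)$ act on $e',\xi'$, and put
$$s=|e'\wedge\xi'|,\qquad Z=re_0+i\xi_0 .$$
We have $s^2=(1-e_0^2)(r^2-\xi_0^2)-e_0^2\xi_0^2$, that is, $|Z|^2=r^2-s^2$.

Fix $s_*>0$. Choose a smooth function $c(s)\ge s$ which is a positive constant near $0$ and equals $s$ for $s\ge s_*$. Define a continuous map $\zeta:T^*\bS^k\to\C=\R^2$ by
$$\zeta=\sqrt{2(r-c(s))}\,\frac Z{|Z|}\quad\text{if }r>c(s),\qquad\zeta=0\quad\text{otherwise}.$$

\begin{lem}\label{lem:sphere}
The map $(\zeta,s)$ is proper.
\begin{enumerate}
\item On $\{\zeta\ne0\}$ the map $\zeta$ is smooth, $\{\zeta_1,\zeta_2\}=1$, and the fibres of $(\zeta,s)$ are the $\rO(k)$-orbits.
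\item If $k\ge2$, the same holds on $\{s>s_*\}$, and there $r=s+|\zeta|^2/2$. This set is symplectomorphic to the part $\{s>s_*\}$ of $\R^2\times T^*\bS^{k-1}$, where $\zeta$ is the first projection and $s$ is the length function of the second factor.
\end{enumerate}
\end{lem}

\begin{proof}
Properness follows from $r\le c(s)+|\zeta|^2/2$. On either set, $(\zeta,s)$ determines $r$ and $Z$. It therefore determines $e_0,\xi_0$ and the Gram matrix of $e',\xi'$, and hence the orbit.

The flow of $r$ multiplies $Z$ by $e^{-it}$, and the flow of $c(s)$ preserves every invariant function. So on $\{\zeta\neq0\}$ the flow of $|\zeta|^2/2=r-c(s)$ multiplies $\zeta$ by $e^{-it}$. This says that $\{\zeta_1,\zeta_2\}=1$.

On $\{s>s_*\}$ we have $\zeta=Z\sqrt{2/(r+s)}$. This is smooth, and the bracket relation extends by continuity. Its zero set is given by $e_0=\xi_0=0$, the equations of $T^*\bS^{k-1}$. The flows are complete by properness, so Lemma~\ref{lem:split} applies.
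\end{proof}

\section{A representative of minimal topological entropy}\label{s:top}

We build $f_\beta$ first near the level $s=0$ and then on the rest of $M$.

\subsection{The model near the zero level}
The two-dimensional input is the following smooth form of Thurston's representative. Its proof is given in Section~\ref{s:surf}.

\begin{prop}\label{prop:surf}
Let $E$ be a closed disc with $m+1$ open discs removed, equipped with an area form. Let $\varphi$ be an area-preserving diffeomorphism of $E$ which preserves the outer circle. Suppose that $\varphi$ permutes area-preserving collars of the boundary circles and is the identity in collar coordinates. Let $\lambda$ be the largest stretch factor of its class. Then there is an area-preserving isotopy $\psi_t$, with $\psi_0=\id$ and compact support in the interior of $E$, such that $g=\psi_1\varphi$ has these properties:
\begin{enumerate}
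\item $h_{top}(g)=\log\lambda$;
\item if $\lambda>1$, then on an invariant open set $g$ is conjugate, by an area-preserving diffeomorphism, to an affine pseudo-Anosov map with stretch factor $\lambda$;
\item $g$ permutes the curves of a reducing system.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:zero}
There are an equivariant $f\in\rho(\beta)$, a number $s_0>0$, and a map $g:E\to E$ satisfying (1)--(3) with $\lambda=\lambda(\beta)$, with the following property. For $0\le\sigma\le s_0^2$ there is an area-preserving embedding $\iota_\sigma:E\to(\C,\omega_\sigma)$ such that $\bar f_\sigma\iota_\sigma=\iota_\sigma g$, and $\bar f_\sigma$ has finite order outside $\iota_\sigma(E)$.
\end{prop}

\begin{proof}
\emph{Step 1: an equivariant representative.}
Use equivariant Weinstein neighbourhoods of the $S_i$, so that each $\tau_i$ is equivariant. In $T^*\bS^n$ the level $s=0$ is $\rO(n)\cdot T^*\bS^1$. Its orbit space is the quotient of $T^*\bS^1$ by an involution with two fixed points. The model twist restricts to a Dehn twist of this annulus, and so descends to a half twist. Thus $\tau_i$ induces the half twist along $b_i$ on the level $\sigma=0$, and the product $f$ of twists given by a word for $\beta$ induces $\beta$. Equivariant isotopies of $f$ preserve this property.

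\emph{Step 2: normalization at the fixed points.}
Choose equivariant Darboux charts $\kappa_j$, defined near $0\in\C^n$, at the $m+1$ fixed points of $\rO(n)$. The map $f$ sends the $j$-th point to some $j'$-th point. The germ $\kappa_{j'}^{-1}f\kappa_j$ is joined to its linear part by rescaling. That linear part lies in the centralizer of $\rO(n)$ in the symplectic group, which is the connected group $\mathrm{SL}_2\R$. So the germ is joined to the identity through equivariant symplectic germs fixing $0$. Such a path is generated by invariant Hamiltonians, which we cut off. After the resulting isotopy of $f$, we have
\begin{equation}\label{e:perm}
f\kappa_j=\kappa_{j'}\quad\text{on }\{|z|\le2\delta\}
\end{equation}
for some $\delta>0$, and the images of these balls are disjoint.

\emph{Step 3: identification of nearby levels.}
For small $\sigma$, the level $\sigma$ of $\kappa_j(\{|z|\le\delta\})$ projects to a closed disc $D_{j,\sigma}\subset\C$. By \eqref{e:perm}, $\bar f_\sigma$ has finite order on the union of these discs.

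In the chart, consider the region $\delta/2<|z|<2\delta$, $\sigma<\delta^4/64$. There $q(z)\neq0$, and $|z|^2/4$, $\arg q(z)$ and $\sigma$ are coordinates on the orbit space. The flow of the first turns the second at unit speed. By Schwarz's theorem these coordinates and $(w,\sigma)$ are smooth functions of each other. They therefore give $\omega_\sigma$-area-preserving collars of the circles $\partial D_{j,\sigma}$, which depend smoothly on $\sigma\ge0$. By \eqref{e:perm}, $\bar f_\sigma$ permutes these collars and is the identity in collar coordinates.

Take a closed disc whose interior contains the $w$-images of the balls and of the support of $f$. Let $E$ be this disc minus the interiors of the $D_{j,0}$, with the form $\omega_0$. For $\sigma$ in some interval $[0,\sigma_1]$ there is a smooth family of embeddings $\iota_\sigma:E\to\C$ such that $\iota_0$ is the inclusion, $\iota_\sigma^*\omega_\sigma=\omega_0$, and $\iota_\sigma$ matches the collars near the inner circles.

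To see this, first match the collars by an isotopy of $\C$. The pulled-back area forms on the exterior of the $D_{j,0}$ are then independent of $\sigma$ near its boundary. This exterior is connected and noncompact, so their $\sigma$-derivatives have primitives vanishing near the boundary. Moser's vector field can then be integrated on the compact set $E$ for a short time.

After decreasing $\sigma_1$, the maps $\varphi_\sigma=\iota_\sigma^{-1}\bar f_\sigma\iota_\sigma$ are area-preserving diffeomorphisms of $E$. They agree with one another on a fixed neighbourhood of $\partial E$.

\emph{Step 4: insertion of the surface model.}
Apply Proposition~\ref{prop:surf} to $\varphi_0$, obtaining $\psi_t$ and $g$. Let $\chi(\sigma)\in[0,1]$ be a cut-off function supported in $[0,\sigma_1)$ and equal to $1$ on some $[0,s_0^2]$. For each $\sigma$ consider the isotopy
$$t\longmapsto\psi_{t\chi(\sigma)}\circ\varphi_{(1-t\chi(\sigma))\sigma}\circ\varphi_\sigma^{-1}.$$
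It starts at the identity and has compact support in the interior of $E$. Transport it by $\iota_\sigma$ and extend it by the identity. Its vector field is dual to a closed compactly supported one-form on $\C$, so it has a unique compactly supported Hamiltonian $H_t(\cdot,\sigma)$.

The function $H_t(w,\sigma)$, extended by zero for $\sigma\ge\sigma_1$, is smooth on $M$ and has compact support. Compose $f$ on the left with its time-one map. By Lemma~\ref{lem:red}, for $\sigma\le s_0^2$ the new reduced map is $\iota_\sigma\psi_1\varphi_0\iota_\sigma^{-1}$ on $\iota_\sigma(E)$, and it is unchanged elsewhere.
\end{proof}

\subsection{Extension to the whole manifold}

\begin{prop}\label{prop:upper}
There is $f_\beta\in\rho(\beta)$ with $h_{top}(f_\beta)=\log\lambda(\beta)$.
\end{prop}

\begin{proof}
Take $f$ and $s_0$ from Proposition~\ref{prop:zero}. In the coordinate $\zeta$ of \eqref{e:split}, the reduced maps of $f$ form a smooth family $g_s$, $s>0$, of compactly supported area-preserving diffeomorphisms of $\R^2$. Their supports are bounded locally uniformly in $s$. Fix $s_1>s_0+1$ such that $f=\id$ on $\{s\ge s_1-1\}$.

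Let $\mu:(0,\infty)\to(0,\infty)$ be smooth. The path $t\mapsto g_{(1-t)s_1+t\mu(s)}$ starts at the identity. It is generated by a unique Hamiltonian $H_t(\zeta,s)$ with compact support in $\zeta$. Let $\mathcal L_\mu$ be the time-one map of this Hamiltonian on $M_+$. It is equivariant, depends smoothly on $\mu$, and induces $g_{\mu(s)}$ on the level $s$. Over an open interval of values of $s$, it is
\begin{itemize}
\item the identity, if $\mu\ge s_1-1$ there;
\item $g_c\times\id$, if $\mu$ is a constant $c$ there;
\item $f$, if $\mu(s)=s$ there.
\end{itemize}
For the last point, note that $f^{-1}\mathcal L_\mu$ preserves $\zeta$, so it commutes with the flows of $\zeta_1,\zeta_2$. It is the identity for large $|\zeta|$, hence for all $\zeta$.

Choose nondecreasing smooth functions $\mu_0,\mu_1$ with
\begin{align*}
\mu_0(s)&=s\ \text{ for }s\le s_1-1,&\mu_0(s)&=s_1\ \text{ for }s\ge s_1-\tfrac12,\\
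\mu_1(s)&=s\ \text{ for }s\le s_0/2,&\mu_1(s)&=s_0\ \text{ for }s\ge s_0,
\end{align*}
and put $\mu_t=(1-t)\mu_0+t\mu_1$. Theorem~\ref{thm:cut} gives a compactly supported isotopy $F_t$ of $\R^2\times T^*\bS^{n-1}$ with
$$F_t=g_{(1-t)s_1+ts_0}\times\id\ \text{ on }\{s\le s_1\},\qquad h_{top}(F_1)=h_{top}(g_{s_0}).$$
Define
$$f_t=\begin{cases}f&\text{on }\{s<s_0/2\},\\ \mathcal L_{\mu_t}&\text{on }\{0<s<s_1\},\\ F_t&\text{on }\{s>s_1-\frac12\}.\end{cases}$$
Each formula preserves its domain, and the formulas agree on overlaps. So $f_t$ is a path in $\sym(M)$ with $f_0=f$. Set $f_\beta=f_1$.

On $\{s\le s_1\}$ the map $f_\beta$ is equivariant, and each of its reduced maps is conjugate to some $\bar f_\sigma$ with $\sigma\le s_0^2$. These have entropy $\log\lambda(\beta)$. By (E1) and (E2), so does $f_\beta$ on this set. On the complement $f_\beta$ is a restriction of $F_1$, whose entropy is also $\log\lambda(\beta)$.
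\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
On $\{s_0<s<s_1\}$ we have $f_\beta=g_{s_0}\times\id$. If $\lambda>1$, Proposition~\ref{prop:zero} gives an open set $\Sigma\subset\R^2$ on which $g_{s_0}$ is an affine pseudo-Anosov map $A$. Let $V$ be a Darboux ball in $\{s_0<s<s_1\}\subset T^*\bS^{n-1}$, and put $U=\Sigma\times V$. The product measure has entropy $\log\lambda=h_{top}(f_\beta)$.

Foliate $V$ by parallel Lagrangian planes in two transverse ways. Multiply one foliation by the horizontal foliation of $\Sigma$ and the other by the vertical one. With volumes taken in the flat product metric, this proves (1).

The Lagrangian $L_c$ is the preimage of $c\times\{0\}$ under $(w,\sigma)$. So (2) follows from Proposition~\ref{prop:surf}(3).
\end{proof}

\section{Smooth models on surfaces}\label{s:surf}

Gerber and Katok \cite{GK} smooth a pseudo-Anosov map by slowing it down near the singular points. We instead blow these points up in symplectic polar coordinates, which leaves the affine map unchanged. For toral automorphisms this device is used in \cite{BT}, in the line of Przytycki's example \cite{Pr}.

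\begin{proof}[Proof of Proposition~\ref{prop:surf}]
Remove from $E$ disjoint annuli, one around each reducing curve and one along each boundary circle. Up to isotopy, $\varphi$ permutes these annuli and the remaining pieces.

Call a map of a compact surface \emph{rigid at the boundary} if it permutes collars $[0,\epsilon)\times\R/\Z$, with area form $da\wedge d\theta$, by maps $(a,\theta)\mapsto(a,\theta+\mathrm{const})$. We first represent the class of $\varphi$ on each cycle of pieces by an area-preserving diffeomorphism that is rigid at the boundary.

\emph{Periodic cycles.}
Take a diffeomorphism of finite order and an invariant area form. The cyclic group acts freely near the boundary. Lifting area-preserving collars from the quotient shows that the map is rigid at the boundary. Its entropy is zero.

\emph{Pseudo-Anosov cycles.}
Let $A:\Sigma\to\Sigma$ be the affine representative, with all punctures and cone points deleted, and let $\lambda'$ be its stretch factor. Near a deleted point with cone angle $l\pi$, let $a$ be half the squared distance to the point. Let $\vartheta\in\R/l\pi\Z$ be the angle from a horizontal ray. The area form is $da\wedge d\vartheta$, and the product of the two flat coordinates is $a\sin2\vartheta$. So the time-one map of
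$$H=(\log\lambda')\,a\sin2\vartheta$$
has derivative $\mathrm{diag}(\lambda',1/\lambda')$. Near the deleted points we thus have $A=\mathcal R\circ\phi^1_H$, where $\mathcal R$ is an isometry that preserves the horizontal direction. It maps one cone to another by $(a,\vartheta)\mapsto(a,\vartheta+j\pi)$ with $j\in\Z$.

Attach an annulus at each deleted point by letting $a$ run down to $-2$. Extend $H$ as $(\log\lambda')\chi(a)a\sin2\vartheta$, where $\chi=1$ for $a\ge0$ and $\chi=0$ for $a\le-1$. Extend $\mathcal R$ by the same formula as before. The flow of $H$ preserves the circles $a=0$ and commutes with $\mathcal R$. So $\mathcal R\circ\phi^1_H$ extends $A$ to a smooth area-preserving map, which is a rotation near $a=-2$.

If the deleted point was not a puncture, collapse its circle $a=-2$ to a point, treating $(a+2,\vartheta)$ as rescaled symplectic polar coordinates. The map stays smooth there. The result represents the given class and is rigid at the boundary. On the added annuli and discs a power of it is the time map of a flow, so it has zero entropy there by (E4). By (E1), its entropy is $\log\lambda'$.

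\emph{Gluing.}
Join these models by annuli $[0,1]\times\R/\Z$, in the pattern of $E$, to form a surface $E'$ with an area form. Since $\varphi$ preserves the outer circle, it sends inner sides of annuli to inner sides. We can therefore map the $l$-th annulus to the one prescribed by $\varphi$ by
$$(a,\theta)\mapsto(a,\theta+u_l(a)).$$
Here $u_l$ is constant near each end. It agrees modulo $1$ with the rotation of the adjacent model, and is an integer at an end on $\partial E'$. We obtain an area-preserving diffeomorphism $g'$ of $E'$. It has zero entropy on the annuli, so it satisfies (1)--(3) for every choice of the $u_l$.

Scale the area form of $E'$ to have the same total area as $E$. Choose a diffeomorphism $\Theta:E'\to E$, isotopic to the identification used in the construction, which matches the collars near the boundary. By Moser's theorem we may take $\Theta$ to preserve area.

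The map $\Theta g'\Theta^{-1}\varphi^{-1}$ is the identity near $\partial E$. Its class fixes each reducing curve and is trivial on each piece. It is therefore a product of twists along the reducing curves and the boundary circles \cite[Propositions 3.19 and 3.20]{FM}. We cancel these twists by changing the numbers $u_l(1)-u_l(0)$ by integers. Then $g=\Theta g'\Theta^{-1}$ is isotopic to $\varphi$ relative to a neighbourhood of $\partial E$. By Moser's theorem with a parameter, the isotopy can be taken to preserve area.
\end{proof}

\section{Cutting off without creating entropy}\label{s:cut}

This section proves Theorem~\ref{thm:cut}. Let $G_t$ be the compactly supported Hamiltonian of $g_t$. Let $B\subset X$ be a closed ball about the origin whose interior contains the supports of all $G_t$. We denote points of $X$ by $x$.

\subsection{The case of the plane}\label{ss:plane}
After a translation, it suffices to take for $Y_0$ some closed disc $D$ of a given radius $R$.

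\emph{Step 1: the suspension.}
Write points of $\R^2$ as $\zeta=\sqrt{a/\pi}\,e^{-2\pi i\theta}$, so that the flow of $a$ is $\dot\theta=1$. Choose a smooth $b:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ on $[1/3,1]$. For $\zeta\ne0$ put
$$K_t(x,\zeta)=a+t\,b'(\theta)\,G_{tb(\theta)}(x).$$
For each $t$ we regard $K_t$ as an autonomous Hamiltonian. Choose $C>0$ with $|K_t-a|<C$ for all $t$. A level $\{K_t=c\}$ with $c\ge2C$ is a graph over $X\times\R/\Z$. On it the flow of $K_t$ has $\dot\theta=1$, while $x$ follows the isotopy $\theta\mapsto g_{tb(\theta)}$. So this flow is the suspension flow of $g_t$.

Choose a closed disc $D^+$ of radius $R+1$ in the region $\{1/3<\theta<1,\ a>3C\}$, and let $D$ be the concentric disc of radius $R$. Take $a_1$ with $D^+\subset\{a<a_1\}$. Choose a smooth function $\chi$ with $0\le\chi'\le1$ and
$$\chi=0\text{ on }(-\infty,2C],\qquad\chi'=1\text{ on }[3C,a_1],\qquad\chi'=0\text{ on }[a_1+1,\infty).$$
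The function $\chi(K_t)$ extends by zero over $\zeta=0$, and its flow is complete. Let $\Phi_t$ be its time-one map. On $\{K_t=c\}$ this is the time-$\chi'(c)$ map of the flow of $K_t$.

A point of $X\times D^+$ has $K_t=a\in(3C,a_1)$. In time one, $\theta$ makes a full turn and $x$ is replaced by $g_t(x)$. Since $K_t$ is conserved, $a$ returns to its initial value. Hence
\begin{equation}\label{e:prod}
\Phi_t=g_t\times\id\quad\text{on }X\times D^+.
\end{equation}

\emph{Step 2: compact support in $X$.}
For $x\notin B$ we have $\Phi_t=\Phi_0=\id\times T_1T_2$. Here $T_1T_2$ is the time-one map of $\chi(a)$, with $T_1$ supported in $\{a\le3C\}$ and $T_2$ in $\{a_1\le a\le a_1+1\}$. We must undo these two twists without moving $D$.

The map $T_1$ is the time-one map of the function $P(a)$ with $P'=\chi'-1$ for $a\le3C$ and $P=0$ for $a\ge3C$.

For $T_2$, choose a smooth function $Q_0(a)$ which vanishes on $[0,\pi R^2]$, has slope $1$ on $[\pi(R+1)^2,a_1]$, and equals $\chi(a)-\chi(a_1+1)$ for $a\ge a_1$. Let $\kappa$ be an area-preserving diffeomorphism, compactly supported in $\{a<a_1\}$, which translates the disc $\{|\zeta|\le R+1\}$ onto $D^+$. It is obtained by cutting off a linear Hamiltonian. Then $Q=Q_0\circ\kappa^{-1}$ has compact support and vanishes on $D$. Its time-one map is $T_2T_3$, where $T_3$ is a twist supported in $D^+$.

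Choose compactly supported functions $\eta_1,\eta_2$ of $|x|^2$, with $\eta_1=1$ near $B$ and $\eta_2=1$ near the support of $\eta_1$. Put
$$\Psi_t=\phi^t_{\eta_1P}\circ\phi^t_{\eta_2Q},\qquad F_t=\Phi_t\circ\Phi_0^{-1}\circ\Psi_t .$$
Both $\Phi_t\Phi_0^{-1}$ and $\Psi_t$ have compact support, and $F_0=\id$. As a compactly supported symplectic isotopy of $\R^{2d+2}$, the path $F_t$ has a compactly supported Hamiltonian. On $X\times D$ we have $\Psi_t=\id$, so $F_t=g_t\times\id$ there by \eqref{e:prod}.

\emph{Step 3: the entropy.}
On $B\times\R^2$ we have $\Psi_1=\id\times T_1T_2T_3$, and so $F_1=\Phi_1\circ(\id\times T_3)$. We apply (E1) to three invariant sets.
\begin{itemize}
\item On $B\times D^+$ we have $F_1=g_1\times T_3$, whose entropy is $h_{top}(g_1)$.
\item On $B\times(\R^2\setminus D^+)$ we have $F_1=\Phi_1$. An ergodic measure of $\Phi_1$ is carried by a fixed point or by a level $\{K_1=c\}$ with $c\ge2C$. By (E3), the entropy on such a level is $\chi'(c)\,h_{top}(g_1)\le h_{top}(g_1)$.
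\item On $(X\setminus B)\times\R^2$ we have $F_1=\Psi_1$. This map preserves $|x|$ and commutes with the action of $\mathrm U(d)$ on $X$. For fixed $|x|$, the quotient map of $\R^2$ is $\phi_P^{\eta_1}\phi_Q^{\eta_2}$. If $\eta_1=0$, it is the time map of a flow. Otherwise it is the product of $\phi_P^{\eta_1}$ and $\phi^1_Q=T_2T_3$, which have disjoint supports. By (E2) and (E4), the entropy is zero.
\end{itemize}
Thus $h_{top}(F_1)=h_{top}(g_1)$.\qed

\subsection{The case of $T^*\bS^k$}
We use induction on $k$, for all $d$ at once. Take $\zeta$ and $s$ from Lemma~\ref{lem:sphere} with $s_*=1$. Choose $R>1$ with $Y_0\subset\{|\zeta|<R,\ s<R\}$.

The case of the plane gives an isotopy $\hat g_t$ of $X\times\R^2$ which equals $g_t\times\id$ for $|\zeta|\le R$ and has $h_{top}(\hat g_1)=h_{top}(g_1)$. Its compactly supported Hamiltonian $H_t(x,\zeta)$ equals $G_t(x)$ for $|\zeta|\le R$, because the two have the same differential there and vanish for large $x$. Hence $H_t(x,\zeta)$ is a smooth $\rO(k)$-invariant function on $X\times T^*\bS^k$, even though $\zeta$ is only continuous. Its flow $\tilde g_t$ preserves $s$ and has compact support on each set where $s$ is bounded.

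On $\{|\zeta|<R\}$ we have $\tilde g_t=g_t\times\id$. On $\{|\zeta|\ge R\}$, by Lemma~\ref{lem:sphere}(1), the quotient of $\tilde g_t$ by $\rO(k)$ is a restriction of $(x,\zeta,s)\mapsto(\hat g_t(x,\zeta),s)$. By (E1) and (E2), the entropy of $\tilde g_1$ on $\{s\le R\}$ is $h_{top}(g_1)$. If $k=1$, then $s\equiv0$ and we take $F_t=\tilde g_t$.

Let $k\ge2$. Lemma~\ref{lem:sphere}(2) identifies $\{s>1\}$ with the corresponding part of $(X\times\R^2)\times T^*\bS^{k-1}$, and there $\tilde g_t=\hat g_t\times\id$. Apply the induction hypothesis to $\hat g_t$ and the compact set $\{s\le R\}\subset T^*\bS^{k-1}$. It gives an isotopy $F_t'$ which equals $\hat g_t\times\id$ for $s\le R$ and has $h_{top}(F'_1)=h_{top}(g_1)$.

Define $F_t=\tilde g_t$ on $\{s<R\}$ and $F_t=F'_t$ on $\{s>1\}$. The maps and their Hamiltonians agree on the overlap. The isotopy $F_t$ has compact support and equals $g_t\times\id$ on $X\times Y_0$. By (E1), $h_{top}(F_1)=h_{top}(g_1)$.\qed

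\subsection{Flows of positive entropy}
The suspension also gives the following well-known fact.

\begin{lem}\label{lem:flow}
Every Darboux ball of dimension $2n\ge4$ supports an autonomous Hamiltonian flow whose time-$t$ maps, $t\neq0$, have positive entropy with respect to Liouville measure.
\end{lem}

\begin{proof}
Take $X=\R^2$ and a map $g_1$ for which area has positive entropy, such as the map $g_{s_0}$ of Section~\ref{s:top} for a pseudo-Anosov braid. On $X\times\R^2\times\R^{2n-4}$ consider the Hamiltonian $\eta(x,y)\,\tilde\chi(K_1(x,\zeta))$. Here $\eta$ has compact support and equals $1$ near $B\times\{0\}$. The function $\tilde\chi$ has compact support in $(2C,\infty)$ and slope $1$ on some interval. On an invariant open set the flow is the product of the suspension flow of $g_1$ with the identity, and the Liouville measure is $dx\,d\theta\,dK_1\,dy$. So (E3) applies. Conjugation by a dilation makes the support as small as we wish.
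\end{proof}

\section{Growth of Floer cohomology and the classification}\label{s:floer}

\subsection{Floer ranks, intersection numbers and entropy}
For an arc $b$, let $\gamma_b$ be the boundary of a disc neighbourhood $D_b$ which meets $\Delta$ only in the endpoints of $b$. As $m\ge2$, this curve is essential in $\C\setminus\Delta$.

\begin{lem}\label{lem:arc}
If $b,b'$ are not isotopic, then $4I(b,b')=i(\gamma_b,\gamma_{b'})$. If they are isotopic, then $I(b,b')=1$.
\end{lem}

\begin{proof}
The second claim is clear. For the first, thin neighbourhoods give $i\le4I$, since an interior crossing produces four intersection points and a common endpoint produces two.

Conversely, put $\gamma_b,\gamma_{b'}$ in minimal position. Each component of $\gamma_{b'}\cap D_b$ separates the two marked points of $D_b$. So $b$ can be chosen to meet $\gamma_{b'}$ in $i/2$ points. After removing bigons, each component of $b\cap D_{b'}$ either separates the marked points of $D_{b'}$ or joins one of them to $\gamma_{b'}$. Choose $b'$ to cross each component of the first kind once, and to meet those of the second kind only at endpoints. This gives $I\le i/4$.
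\end{proof}

The next lemma is the Crofton argument of \cite{CGG}; see also \cite{BL}.

\begin{lem}\label{lem:lower}
For $f\in\sym(M)$ and closed exact Lagrangians $L,L'$,
$$\limsup_{N\to\infty}\frac1N\log\rk\HF(L,f^NL')\le h_{top}(f).$$
\end{lem}

\begin{proof}
Since $M$ is simply connected, $f^NL'$ is exact. Choose functions $u_1,\dots,u_l$ on $L$ whose differentials span every cotangent space. For $t$ in a small closed ball $\mathcal B\subset\R^l$, let $L_t$ be the graph of $\sum t_j\,du_j$ in a Weinstein neighbourhood of $L$. It is Hamiltonian isotopic to $L$.

The evaluation map $\mathcal B\times L\to M$ is a submersion with compact domain. So the preimage of $f^NL'$ is $l$-dimensional and has volume at most $C\vol(f^NL')$, with $C$ independent of $N$. By Sard's theorem, $L_t$ is transverse to $f^NL'$ for almost every $t$. The area formula for the projection to $\mathcal B$ gives
$$\vol(\mathcal B)\,\rk\HF(L,f^NL')\le\int_{\mathcal B}\#(L_t\cap f^NL')\,dt\le C\vol(f^NL').$$
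Now apply (E5).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $L,L'$ be standard spheres. By Theorem~\ref{thm:KS} and the invariance of Floer cohomology, there are arcs $b,b'$ with $\rk\HF(L,f^NL')=2I(b,\beta^Nb')$ for all $N$. By Lemma~\ref{lem:arc},
\begin{equation}\label{e:rank}
0\le\rk\HF(L,f^NL')-\tfrac12\,i(\gamma_b,\beta^N\gamma_{b'})\le2 .
\end{equation}
If $\beta$ is periodic, a power of it fixes every isotopy class of arcs, so the ranks are periodic. If $\beta$ is pseudo-Anosov, the stated limit follows from \eqref{e:rank} and (S1).

The curves $\gamma_{b_1},\dots,\gamma_{b_m}$ fill $\C\setminus\Delta$. Applying (S3) twice, we find for any essential curves $\gamma,\gamma'$ a constant $C$ with
\begin{equation}\label{e:fill}
i(\gamma,\beta^N\gamma')\le C\sum_{j,l}i(\gamma_{b_j},\beta^N\gamma_{b_l})\le2C\,\hf_N(\beta).
\end{equation}
Fix $N_0\ge1$ and write $N=jN_0+l$ with $0\le l<N_0$. Taking $\gamma'=\beta^{-l}\gamma$ in \eqref{e:fill} gives
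\begin{equation}\label{e:step}
\hf_N(\beta)\ge c\cdot i(\gamma,\beta^{jN_0}\gamma),
\end{equation}
where $c>0$ does not depend on $N$.

In the parabolic case, choose $N_0$ so that $\beta^{N_0}$ is a nontrivial product of twists along disjoint essential curves. Let $\gamma$ cross one of the twisting curves. Then (S2) and \eqref{e:step} give a linear lower bound for $\hf_N(\beta)$. On each residue class modulo $N_0$, (S2) and \eqref{e:rank} give a linear upper bound.

In the hyperbolic case, choose $N_0$ so that $\beta^{N_0}$ preserves a piece on which it is pseudo-Anosov with stretch factor $\lambda^{N_0}$. Let $\gamma$ be an essential curve in that piece. Then (S1) and \eqref{e:step} give $\liminf\lambda^{-N}\hf_N(\beta)>0$.

In the periodic case $\hf_N(\beta)\ge1$, because the curves $\gamma_{b_j}$ fill. So in all three cases, Lemma~\ref{lem:lower} gives for every $f\in\rho(\beta)$
$$\log\lambda\le\liminf_{N\to\infty}\frac{\log\hf_N(\beta)}N\le\limsup_{N\to\infty}\frac{\log\hf_N(\beta)}N\le h_{top}(f).$$
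By Proposition~\ref{prop:upper} the right side equals $\log\lambda$ for $f=f_\beta$. This proves \eqref{e:main}. The last sentence of the theorem follows from the results of Evans and Wu quoted in the introduction.\qed

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
Take the flow of Lemma~\ref{lem:flow} in a ball disjoint from the support of $f_\beta$. Its time-one map has a finite positive topological entropy $h$. For $t\ge0$, the product of its time-$t$ map with $f_\beta$ lies in $\rho(\beta)$ and has entropy $\max(\log\lambda,th)$. This proves the first claim. For the second, apply Lemma~\ref{lem:lower} to $f_\beta$, noting that the ranks depend only on the class of $f$.
\end{proof}

\section{Measure theoretic entropy of composite Dehn twists}\label{s:me}

We now prove Theorem~\ref{thm:conj}. We arrange that each $\tau_1^k\tau_2^\ell$ is periodic on an open set, and then insert positive entropy there. The use of open sets of periodic points for this purpose is familiar from \cite{BT}.

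By the Weinstein neighbourhood theorem for plumbings, we may work in an arbitrarily small neighbourhood of $S_1\cup S_2\subset A^n_2$. We take it to be $\mathcal U=\{w\in\Omega,\ s<s_1\}$, where $\Omega$ is a connected open neighbourhood of $b_1\cup b_2$.

\subsection{Making the two circle actions agree}
Choose equivariant Weinstein embeddings $\iota_1,\iota_2:\{r<2\epsilon\}\to\mathcal U$ for $S_1,S_2$. They preserve $s$. On $T^*\bS^n$ use the coordinates $(\zeta,s)$ of Lemma~\ref{lem:sphere}(2) with $s_*=\epsilon/2$, and on $M_+$ use those of \eqref{e:split}. Near $(\zeta,s)=(0,\epsilon)$, each $\iota_j$ induces a germ of a family of area-preserving maps of $\R^2$, parametrized by $s$.

These two germs are joined by a path of such germs with values in the orbit space of $\mathcal U$. Indeed, we may first make a germ independent of $s$ and then rescale it to its affine part. Two affine germs are joined because $\Omega$ and $\mathrm{SL}_2\R$ are connected.

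This path is generated by Hamiltonians $H_t(\zeta,s)$, which we cut off inside $\mathcal U\cap M_+$. Compose $\iota_2$ with the time-one map. The result, still called $\iota_2$, is a Weinstein embedding for $S_2$, since $S_2\subset\{s=0\}$.

Now $\iota_1$ and $\iota_2$ induce the same map of orbit spaces near $(0,\epsilon)$. For small $\delta$ they therefore send the set $\{|\zeta|<\delta,\ |s-\epsilon|<\delta\}$ onto the same open set $W$, which is relatively compact in $\mathcal U\cap M_+$. They also define the same function $r$ on $W$. The set $W$ is invariant under the flow of $r$, which is a free circle action. For profiles $\alpha_1,\alpha_2$ as in Definition~\ref{def:twist}, the twists satisfy
\begin{equation}\label{e:rot}
\tau_1^k\tau_2^\ell=\phi_r^{\,k\alpha_1(r)+\ell\alpha_2(r)}\quad\text{on }W.
\end{equation}

\subsection{Open sets of periodic points}
Enumerate the pairs with $k\ell<0$ as $(k_j,\ell_j)$, $j\ge1$. The set $r(W)$ is a neighbourhood of $\epsilon$. Choose disjoint nondegenerate compact intervals $I_j\subset r(W)\cap(\epsilon/2,\epsilon)$ which converge to $\epsilon$. Choose a smooth positive function $\nu$ on $(0,\epsilon)$ equal to $-k_j/\ell_j$ on $I_j$.

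Let $\{\chi_l\}$ be a locally finite partition of unity on $(0,\epsilon)$ with compact supports. Put
$$u_1=\sum c_l\chi_l,\qquad u_2=\sum c_l\,\nu\chi_l,$$
with $c_l>0$ so small that both series converge in $C^\infty(\R)$ and have integral less than $\pi$. Add to each a nonnegative bump function supported in $(0,\epsilon/2)$ to make its integral $\pi$. Then $\alpha_i(t)=\int_t^\infty u_i$ is a profile, and $k_j\alpha_1+\ell_j\alpha_2$ is constant on $I_j$.

Next add to $\alpha_1$ bump functions with disjoint supports in $(0,\epsilon)$, the $j$-th of which is constant on $I_j$. We choose them so that the value of $k_j\alpha_1+\ell_j\alpha_2$ on $I_j$ lies in $2\pi\Q$, and so small that $\alpha_1$ remains a profile.

By \eqref{e:rot}, the map $f_j=\tau_1^{k_j}\tau_2^{\ell_j}$ acts on $W_j=W\cap\{r\in\operatorname{int}I_j\}$ as an element of the circle of some finite order $N_j$.

\subsection{Proof of Theorem~\ref{thm:conj}}
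Since $\alpha_2$ is strictly decreasing on $I_j$, there is $x_j\in W_j$ with $\ell_j\alpha_2(r(x_j))\notin2\pi\Q$. Then $\tau_2^{-\ell_j}x_j$ is not on the $f_j$-orbit of $x_j$. Choose a Darboux ball $B_j\subset W_j$ about $x_j$ such that the sets
$$B_j,\quad f_jB_j,\quad\dots,\quad f_j^{N_j-1}B_j,\quad\tau_2^{-\ell_j}B_j$$
are pairwise disjoint.

Let $H_j$ be a Hamiltonian in $B_j$ given by Lemma~\ref{lem:flow}. Choose $t_j>0$ so small that $\sum t_jH_j$ converges in $C^\infty$, and let $\psi$ be the time-one map of the sum. It preserves each $W_j$ and equals $\psi_j=\phi^{t_j}_{H_j}$ there. It is the identity near $S_2$. So $\tilde\tau_2=\psi^{-1}\tau_2\psi$ is a Dehn twist along $S_2$, for the embedding $\psi^{-1}\iota_2$.

On $W_j$ we have
$$\tau_1^{k_j}\tilde\tau_2^{\ell_j}=f_j\circ\big(\tau_2^{-\ell_j}\psi_j^{-1}\tau_2^{\ell_j}\big)\circ\psi_j .$$
The middle factor is supported in $\tau_2^{-\ell_j}B_j$, so it is the identity on $\bigcup_if_j^iB_j$. Hence the $N_j$-th power of $\tau_1^{k_j}\tilde\tau_2^{\ell_j}$ preserves $B_j$ and equals $\psi_j$ on it. As $B_j$ has positive volume and $h_{vol}(\psi_j)>0$, we get $h_{vol}(\tau_1^{k_j}\tilde\tau_2^{\ell_j})>0$ for every $j$. The twists $\tau_1,\tilde\tau_2$ prove the theorem.\qed

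\appendix

\section{Facts on entropy}\label{app}

The topological entropy of a compactly supported homeomorphism is that of its restriction to any compact set containing the support. We take $h_{vol}$ with respect to normalized Liouville measure on such a set. Its positivity does not depend on the set. The following standard facts are used in the paper.

\begin{enumerate}
\item[(E1)] Topological entropy is the supremum of the entropies of ergodic measures \cite[Chapter 4]{KH}. An ergodic measure is carried by one member of any finite partition into invariant Borel sets, and by one level of any continuous invariant function. So entropy can be bounded separately on such sets and levels.
\item[(E2)] If a homeomorphism of a compact metric space commutes with a continuous action of a compact Lie group, then it has the same topological entropy as the induced map of the orbit space. This follows from Bowen's fibre inequality \cite[Theorem 17]{Bo}, because the iterates are equicontinuous on each group orbit.
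\item[(E3)] The entropy of the time-$t$ map of a flow is $|t|$ times that of the time-one map. For the suspension flow of $g$ with roof function $1$, the time-one map has the entropy of $g$. Both statements hold for topological and for measure theoretic entropy \cite{Ab,Bo}.
\item[(E4)] A continuous flow on a compact surface has zero topological entropy \cite{Y}.
\item[(E5)] If $f$ is a compactly supported $C^\infty$ diffeomorphism and $L$ is a closed submanifold, then $\limsup_{N}\frac1N\log\vol(f^NL)\le h_{top}(f)$ \cite{Yo}.
\end{enumerate}

\end{document}
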